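\documentclass[a4paper]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\va}{\boldsymbol{\alpha}}
\newcommand{\vs}{\boldsymbol{\sigma}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ph}{\varphi}
\newcommand{\sprod}[2]{\langle #1,#2 \rangle}
\DeclareMathOperator{\re}{Re}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title{Stability of Atoms and Molecules with Breit Interaction}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that the sum of the Coulomb and Breit potentials of two electrons
is a non-negative operator on the positive energy subspace of the free Dirac
operator. It follows that the no-pair Dirac-Coulomb-Breit Hamiltonian with
fixed nuclei is bounded from below if and only if no nuclear charge exceeds
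the critical charge of the one-electron atom. This holds for every number
$N$ of electrons and every value of the fine structure constant $\alpha$. In
the Furry and mean-field pictures we prove a lower bound for all $N$ and all
nuclear charges $Z\leq129$ at $\alpha=1/137$. Bulk matter is not stable, even
if the nuclei are held on a lattice. Its energy is of order $-N^{5/3}$, and we
determine the constant for $Z\leq 87$.
\end{abstract}
\bigskip

\section{Introduction}

Relativistic calculations for heavy atoms and molecules usually start from
the no-pair Dirac-Coulomb-Breit Hamiltonian \cite{Sucher,FJM}. Its electrons
are restricted to the positive spectral subspace of some Dirac operator. They
repel each other by the Coulomb potential, and their magnetic interaction is
described by the Breit potential. The restriction is imposed in order to
obtain an energy that is bounded from below (stability of the first kind).
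This paper is concerned with the question whether it does so.

Without the Breit potential the question reduces to one about a single
electron, because the Coulomb repulsion is a positive function. For the free
Dirac operator the answer is then that $\alpha Z$ must not exceed
$\gamma_c=2/(\pi/2+2/\pi)$, which means $Z\leq124$ for $\alpha=1/137$
\cite{EPS,Tix,BE}. There is a developed spectral theory of this model
\cite{MV,MS}, and for smaller $Z$ the energy is bounded from below by a
constant times the number of particles, uniformly in the nuclear positions
(stability of the second kind) \cite{LY,LSS,HS}.

The sum of the Coulomb and Breit potentials is a matrix with a negative
eigenvalue, and this reduction is no longer available. Griesemer and Tix
\cite{GT}, building on work of Lieb, Siedentop and Solovej \cite{LSS} on
classical magnetic fields, showed that the difficulty is real. For every
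$\alpha>0$, sufficiently many electrons and nuclei collapse, since parallel
currents attract each other. In the other direction they proved stability,
uniformly in the nuclear positions, for $N\leq39$ and $Z\leq59$. Their
estimate treats each pair of electrons as a perturbation of the kinetic
energy, and so loses a factor $N$. We know of no earlier result from which it
follows that the Hamiltonian of the neutral uranium atom is bounded from
below.

In the collapse found in \cite{GT} the nuclei move together with the
electrons and cancel their electric repulsion. We show that there is no
collapse if the nuclei are fixed, as they are in the applications. Our first
main result is that the projected two-electron interaction is non-negative.
The critical nuclear charge of every atom and molecule is therefore exactly
that of the one-electron atom, whatever $N$ and $\alpha$ are. The positivity
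depends on the precise form of the Breit potential. It fails if its strength
is increased by any amount, and it fails for the Gaunt potential.

In practice the electron space is more often defined by a Dirac operator
containing the potential of the nuclei (Furry picture), and possibly a mean
field. Our second main result covers these choices, for all $N$ and all
$Z\leq129$, and hence for all known elements. It rests on the observation that
the unprojected interaction is bounded from below by a Heisenberg
antiferromagnet, whose two sublattices are the right-handed and the
left-handed electrons.

Our third main result shows what remains of the attraction of parallel
currents. A large neutral crystal with fixed nuclei has a finite ground state
energy, but this energy is of order $-N^{5/3}$. The constant is given by a
classical variational problem for a charge and a current density. So the
model describes every single molecule and yet has no thermodynamic limit.
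Trouble of this kind has been anticipated on physical grounds for the Darwin
Hamiltonian, see e.g.\ \cite{Essen}.

Positivity is proved in Section~\ref{sec:pos} (Theorem~\ref{thm:pos}).
Sections~\ref{sec:free} and \ref{sec:furry} contain the stability theorems for
the free and for the other projections (Theorems~\ref{thm:free} and
\ref{thm:furry}), and Section~\ref{sec:bulk} treats bulk matter
(Theorem~\ref{thm:bulk}). The numerical values are computed in an appendix.

\section{Positivity of the Coulomb-Breit Potential}\label{sec:pos}

We use units with $\hbar=c=1$. The free Dirac operator on $L^2(\R^3;\C^4)$ is
$D=\va\cdot p+\beta m$, where $p=-i\nabla$ and $m\geq0$. We put
$\Lambda_+=\chi_{(0,\infty)}(D)$ and $\Lambda_-=1-\Lambda_+$. Two electrons
with relative position $x=x_1-x_2$ interact by $\alpha W(x)$, where
\begin{equation}\label{W}
 W(x)=\frac1r-\frac{\va_1\cdot\va_2+(\va_1\cdot n)(\va_2\cdot n)}{2r},
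 \qquad r=|x|,\quad n=\frac xr .
\end{equation}
By Kato's inequality the form of $W$ is continuous on $H^{1/2}$. Our first
result is

\begin{theorem}\label{thm:pos}
Let $m\geq0$. If $\psi\in H^{1/2}(\R^6;\C^4\otimes\C^4)$ and
$(\Lambda_+\otimes\Lambda_+)\psi=\psi$, then
\[ \sprod{\psi}{W(x_1-x_2)\psi}\geq0 . \]
\end{theorem}

\noindent{\em Remarks.}
\begin{enumerate}
\item The projection is essential, since $W(x)$ has the eigenvalue $-1/r$.
The Pauli principle is not used.
\item The theorem becomes false if the second term in (\ref{W}) is multiplied
by $t>1$. Indeed, give both electrons a momentum tending to infinity in the
direction of a unit vector $e$. Then $\va_1$ and $\va_2$ are replaced by $e$,
and the interaction becomes $r^{-1}[1-t(1+(e\cdot n)^2)/2]$. This is negative
for $n$ close to $e$.
\item The theorem is false for the Coulomb-Gaunt potential
$G(x)=(1-\va_1\cdot\va_2)/r$. We show this at the end of the section.
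\end{enumerate}

The proof reduces the theorem to a scalar inequality at fixed total momentum
$P\in\R^3\setminus\{0\}$. On $L^2(\R^3)$, with $q=-i\nabla_x$, let
\begin{gather*}
 T=\sqrt{(P/2+q)^2+m^2}+\sqrt{(P/2-q)^2+m^2},\\
 M=\sqrt{P^2+4m^2},\qquad s(x)=|n\times P|^2/P^2\in[0,1].
\end{gather*}

\begin{lemma}\label{lem:scalar}
For all $\ph\in H^1(\R^3)$,
\[ \int\frac{|\ph|^2}{r}\,dx\leq\frac1{M^2}\int\frac{|T\ph|^2}{(1-s/2)\,r}\,dx .\]
\end{lemma}

\begin{proof}
We first prove that
\begin{equation}\label{key}
 \re\sprod{r^{-1}\ph}{T\ph}\geq M\int\Big(1-\frac s4\Big)\frac{|\ph|^2}{r}\,dx .
\end{equation}
By Hardy's inequality both sides are continuous on $H^1$, so we may assume
$\ph\in C_0^\infty(\R^3\setminus\{0\})$. Put $f=r^{-1/2}\ph$ and
$c=4/\pi-1=0.2732\ldots$ Then (\ref{key}) follows from the two inequalities
\begin{align}
 \re\sprod{r^{-1}\ph}{T\ph}&\geq\sprod{f}{(T-c/r)f},\label{step1}\\
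 T&\geq M(1-s/4)+c/r .\label{step2}
\end{align}

{\em Proof of (\ref{step1}).} We use the localization formula of Lieb and Yau
\cite{LY} with a singular weight. The operator $E=\sqrt{q^2+m^2}$ satisfies
\[ \sprod{g}{(E-m)g}=\iint|g(x)-g(y)|^2k_m(x-y)\,dx\,dy,\qquad
 0\leq k_m(x)\leq\frac1{2\pi^2|x|^4} \]
\cite[Theorem 7.12]{LL}. By polarization,
\begin{align*}
 \sprod{f}{Ef}-\re\sprod{r^{-1}\ph}{E\ph}
 &=\iint\big(|x|^{-1/2}-|y|^{-1/2}\big)^2\,
   \re\overline{\ph(x)}\ph(y)\;k_m(x-y)\,dx\,dy\\
 &\leq\iint\frac{(|x|^{1/2}-|y|^{1/2})^2}{2\pi^2|x-y|^4}\,
   \frac{|\ph(x)|}{|x|}\,\frac{|\ph(y)|}{|y|}\,dx\,dy .
\end{align*}
We apply the Schur test with the function $|y|^{-3/2}$ to the last kernel.
For $|x|=1$ the mean of $|x-y|^{-4}$ over $|y|=t$ is $(1-t^2)^{-2}$. Hence the
norm of the kernel is at most
\[ \frac2\pi\int_0^\infty\frac{\sqrt t\,(1-\sqrt t)^2}{(1-t^2)^2}\,dt
 =\frac4\pi\int_0^\infty\frac{v^2\,dv}{(1+v)^2(1+v^2)^2}
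 =\frac4\pi\cdot\frac{4-\pi}8=\frac c2 . \]
Each of the two terms of $T$ is obtained from $E$ by conjugation with a plane
wave, which commutes with $r$. Since $\|\ph/r\|^2=\sprod{f}{f/r}$, this proves
(\ref{step1}).

{\em Proof of (\ref{step2}).} By scaling we may assume $M=1$. Write
$x=(x_\perp,z)$ with the $z$-axis along $P$, so that $s=|x_\perp|^2/r^2$. The
triangle inequality for the vectors $(|P|/2\pm q_z,\sqrt{q_\perp^2+m^2})$ in
$\R^2$ gives
\[ T\geq T_\perp:=\sqrt{1+4q_\perp^2}. \]
As $T_\perp$ commutes with $z$, it suffices to show for each fixed $z\neq0$
that $T_\perp\geq Y:=1-s/4+c/r$ on $L^2(\R^2)$.

Let $|z|\geq1/10$. Expanding $\|(\nabla_\perp+\lambda x_\perp/r)g\|^2\geq0$
gives $q_\perp^2\geq\lambda(2-s)/r-\lambda^2s$. We take $\lambda=0.33$ and
obtain
\[ T_\perp^2\geq1-0.4356\,s+1.32/r . \]
Since $s^2\leq s$ and $1/r\leq10$, we also have
\[ Y^2\leq1-0.4375\,s+(2c+10c^2)/r,\qquad 2c+10c^2<1.30 . \]
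Thus $T_\perp^2\geq Y^2$, and $T_\perp\geq Y$ by the operator monotonicity of
the square root.

Let $|z|\leq1/10$. In two dimensions $|q_\perp|\geq h/|x_\perp|$ with
$h=2\Gamma(3/4)^2/\Gamma(1/4)^2=0.2284\ldots$ \cite{Herbst}. By the Schwarz
inequality,
\[ T_\perp\geq\frac34+\frac{\sqrt7}2|q_\perp|\geq\frac34+\frac{0.30}r . \]
On the other hand $Y=3/4+z^2/(4r^2)+c/r\leq3/4+(1/40+c)/r$, and
$1/40+c<0.30$. This proves (\ref{step2}), and hence (\ref{key}).

To conclude, insert into (\ref{key}) the pointwise bound
\[ |\ph|\,|T\ph|\leq\frac M2\Big(1-\frac s2\Big)|\ph|^2
   +\frac{|T\ph|^2}{2M(1-s/2)} . \]
Since $(1-s/4)-(1-s/2)/2=1/2$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:pos}]
By density we may assume $\psi\in H^1$.

{\em The matrix $W$.} We use the chiral representation
$\C^4=\C^2\oplus\C^2$. The summands are labelled by the chirality $\tau=\pm$,
the matrix $\va$ acts on them as $\tau\vs$, and $\beta$ interchanges them.
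Let $\zeta\in\C^2\otimes\C^2$ be the normalized spin singlet. Then
$\vs_2\zeta=-\vs_1\zeta$, and $\zeta$ together with the three components of
$\vs_1\zeta$ is an orthonormal basis. So the part of $\psi$ with chiralities
$\tau,\tau'$ can be written as
\[ \psi_{\tau\tau'}=\ph_{\tau\tau'}\,\zeta+(F_{\tau\tau'}\cdot\vs_1)\zeta,
 \qquad \ph_{\tau\tau'}\in\C,\quad F_{\tau\tau'}\in\C^3 . \]
The matrix $\frac12[\vs_1\cdot\vs_2+(\vs_1\cdot n)(\vs_2\cdot n)]$ equals $-2$
on $\zeta$, $0$ on $(n\cdot\vs_1)\zeta$, and $1$ on $(e\cdot\vs_1)\zeta$ for
$e\perp n$. The matrix $rW(x)$ preserves both chiralities, and its quadratic
form on $\psi_{\tau\tau'}$ is therefore
\begin{equation}\label{blocks}
 \begin{cases}
 3|\ph|^2+|n\cdot F|^2 & \text{if }\tau'=\tau,\\
 -|\ph|^2+|n\cdot F|^2+2|n\times F|^2 & \text{if }\tau'=-\tau.
 \end{cases}
\end{equation}
Define
\[ \ph_\pm=\frac{\ph_{+-}\pm\ph_{-+}}{\sqrt2},\qquad
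 F_\pm=\frac{F_{+-}\mp F_{-+}}{\sqrt2},\qquad
 u_+=\frac{\ph_{++}+\ph_{--}}{\sqrt2},\qquad u_-=0 . \]
By (\ref{blocks}) and the parallelogram law we have, pointwise,
\begin{equation}\label{pointwise}
 r\,\psi^*W\psi\geq\sum_\pm\big(Q_\pm-|\ph_\pm|^2\big),\qquad
 Q_\pm:=|n\cdot F_\pm|^2+2|n\times F_\pm|^2+3|u_\pm|^2 .
\end{equation}

{\em The constraint.} Take the Fourier transform in $(x_1+x_2)/2$. Then
$p_1=P/2+q$ and $p_2=P/2-q$, the operator $W$ acts at fixed $P$, and
$\psi(P,\cdot)\in H^1(\R^3)$ for almost every $P$. We fix such a $P\neq0$.
Both electrons have positive energy, so $(D_1+D_2)\psi=T\psi$. We take the
component of this equation along $\zeta$ in the sector $(\tau,-\tau)$. There
$\va_1\cdot p_1+\va_2\cdot p_2=\tau(\vs_1\cdot p_1-\vs_2\cdot p_2)$, and this
operator maps $\zeta$ to $\tau(P\cdot\vs_1)\zeta$. We obtain
\[ T\ph_{\tau,-\tau}=\tau P\cdot F_{\tau,-\tau}+m(\ph_{++}+\ph_{--}), \]
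that is,
\begin{equation}\label{constraint}
 T\ph_\pm=P\cdot F_\pm+2m\,u_\pm .
\end{equation}
Write $P\cdot F=(n\cdot P)(n\cdot F)+(n\times P)\cdot(n\times F)$. Then
(\ref{constraint}) and the Schwarz inequality give
\[ |T\ph_\pm|^2\leq\Big(P^2\Big(1-\frac s2\Big)+\frac43m^2\Big)Q_\pm
 \leq M^2\Big(1-\frac s2\Big)Q_\pm . \]
By Lemma~\ref{lem:scalar}, $\int|\ph_\pm|^2r^{-1}dx\leq\int Q_\pm r^{-1}dx$.
We insert this in (\ref{pointwise}) and integrate over $P$.
\end{proof}

It remains to justify Remark 3. By scaling and continuity in $m$ it suffices
to take $m=0$. For opposite chiralities $G=2S/r$, where
$S=(1+\vs_1\cdot\vs_2)/2$ exchanges the two spins. At $P=(0,0,2)$ the positive
energy states of chirality $(+,-)$ have the form $f(q)\,a(q)\otimes b(q)$.
Here $a$ and $b$ are unit spinors with spin along $p_1$ and against $p_2$.
We choose them smooth near the segment $I=\{q_\perp=0,\ |q_3|\leq1/2\}$ and
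constant on $I$. The form $\mathcal G$ of $G$ has the kernel
\[ \pi^{-2}|q-q'|^{-2}\,\sprod{a(q)}{b(q')}\,\sprod{b(q)}{a(q')} . \]
Let $f_\eps$ be $\eps^{-2}$ times the characteristic function of
$\{|q_\perp|<\eps,\ |q_3|\leq1/2\}$. Both scalar products are $O(\eps)$ on its
support, so $\mathcal G(f_\eps,f_\eps)=O(\eps)$. They do not vanish if
$q'\in I$ and $q_\perp\neq0$. Hence $\mathcal G(f,f_\eps)$ has a non-zero limit
for a suitable $f$ supported near a point off the axis. This contradicts the
Schwarz inequality for non-negative forms. So $\mathcal G$ takes negative
values, and by continuity it does so for all nearby $P$ as well.

\section{Stability with the Free Projection}\label{sec:free}

We now consider $N$ electrons and $K\geq1$ nuclei with charges $Z_\kappa>0$ at
distinct points $R_\kappa$. The Hamiltonian is
\begin{equation}\label{H}
 H=\sum_{\mu=1}^N\big(D_\mu-\alpha V(x_\mu)\big)
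 +\alpha\sum_{\mu<\nu}W(x_\mu-x_\nu)+\alpha U,
\end{equation}
where
\[ V(x)=\sum_{\kappa=1}^K\frac{Z_\kappa}{|x-R_\kappa|},\qquad
 U=\sum_{\kappa<\lambda}\frac{Z_\kappa Z_\lambda}{|R_\kappa-R_\lambda|} . \]
Let $\cH_N=\bigwedge^N\Lambda_+L^2(\R^3;\C^4)$, and let $E_N(R)$ be the infimum
of $\sprod{\psi}{H\psi}$ over normalized $\psi\in\cH_N\cap H^{1/2}$. This is
the model of \cite{GT}, except that we do not minimize over $R$.

For one electron and one nucleus it is known \cite{EPS,Tix} that on the range
of $\Lambda_+$
\begin{equation}\label{tix}
 D-\frac\gamma{|x|}\geq m(1-\gamma)\qquad\text{if}\qquad
 0\leq\gamma\leq\gamma_c=\frac2{\pi/2+2/\pi},
\end{equation}
and that the left side is unbounded from below if $\gamma>\gamma_c$.

\begin{theorem}\label{thm:free}
Let $\alpha>0$, $m\geq0$ and $N\geq1$. Then $E_N(R)>-\infty$ if and only if
$\alpha\max_\kappa Z_\kappa\leq\gamma_c$. In that case $E_N(R)\geq-CN$, where
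$C$ depends on $\alpha$, $m$ and the nuclei, but not on $N$.
\end{theorem}

\noindent{\em Remarks.}
\begin{enumerate}
\item Under this condition $H$ defines a self-adjoint operator on $\cH_N$ by
the Friedrichs extension.
\item If $\alpha\sum Z_\kappa\leq\gamma_c$, and in particular for every atom
with $\alpha Z\leq\gamma_c$, then Theorem~\ref{thm:pos}, (\ref{tix}) and
convexity give $E_N(R)\geq Nm(1-\alpha\sum Z_\kappa)$ for all $N$ and all $R$.
\item In general $C$ cannot be independent of $R$. By \cite{GT}, the infimum
over $R$ is $-\infty$ when $N$ and $\sum Z_\kappa$ are both large.
\end{enumerate}

We need a version of (\ref{tix}) for several nuclei. One-electron molecules at
the critical charge were treated by Balinsky and Evans \cite{BE}. The
following form, which is uniform in $K$, will be used again in
Section~\ref{sec:bulk}.

\begin{lemma}\label{lem:multi}
There is a universal constant $C$ with the following property. If
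$|R_\kappa-R_\lambda|\geq4b>0$ for all $\kappa\neq\lambda$, then on the range
of $\Lambda_+$
\[ \gamma_c\sum_{\kappa=1}^K\frac{\chi(|x-R_\kappa|<b)}{|x-R_\kappa|}
 \leq D+C(m+b^{-1}). \]
\end{lemma}

\begin{proof}
Fix a smooth function $\theta$ with $\theta=0$ on $[0,1]$ and $\theta=\pi/2$ on
$[2,\infty)$. Put $\chi_\kappa=\cos\theta(|x-R_\kappa|/b)$ for $\kappa\geq1$
and $\chi_0=\prod_\kappa\sin\theta(|x-R_\kappa|/b)$, so that
$\sum_{\kappa\geq0}\chi_\kappa^2=1$. For every choice of signs the function
$\chi=\sum\pm\chi_\kappa$ satisfies $|\chi|\leq2$ and $|\nabla\chi|\leq C/b$.
Calder\'on's theorem \cite{Calderon} states that
$\|[\,|p|,\chi]\|\leq C\|\nabla\chi\|_\infty$. Moreover $0\leq|D|-|p|\leq m$
and $[D,\chi]=-i\va\cdot\nabla\chi$. Averaging over the signs we find
\begin{equation}\label{comm}
 \sum_{\kappa\geq0}\|[A,\chi_\kappa]\psi\|^2\leq C(m+b^{-1})^2\|\psi\|^2
 \qquad\text{for }A=D\text{ and }A=|D| .
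\end{equation}
In particular, with $f_\kappa=\chi_\kappa\psi$,
\begin{equation}\label{IMS}
 \Big|\sum_{\kappa\geq0}\sprod{f_\kappa}{|D|f_\kappa}-\sprod{\psi}{|D|\psi}\Big|
 \leq C(m+b^{-1})\|\psi\|^2 .
\end{equation}

Now let $\psi=\Lambda_+\psi\in H^1$ and $g_\kappa=\Lambda_-f_\kappa$. Since
$|D|-D=2|D|\Lambda_-$ annihilates $\psi$, we have
$2|D|g_\kappa=[\,|D|-D,\chi_\kappa]\psi$. We apply (\ref{tix}) to
$\Lambda_+f_\kappa$, and Hardy's inequality to $g_\kappa$ in the remaining
terms. This gives, for $\kappa\geq1$,
\[ \gamma_c\sprod{f_\kappa}{|x-R_\kappa|^{-1}f_\kappa}
 \leq\sprod{f_\kappa}{|D|f_\kappa}+6\|f_\kappa\|\,\big\||D|g_\kappa\big\| . \]
Summing over $\kappa$ and using (\ref{comm}) and (\ref{IMS}) proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:free}]
By Theorem~\ref{thm:pos}, each term $W(x_\mu-x_\nu)$ is non-negative on
$\cH_N$. If $\alpha\max Z_\kappa\leq\gamma_c$, then Lemma~\ref{lem:multi} with
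a sufficiently small $b$ gives
$D-\alpha V\geq-C(m+b^{-1})-\alpha b^{-1}\sum Z_\kappa$ on the range of
$\Lambda_+$. This is the lower bound.

If $\alpha\max Z_\kappa>\gamma_c$, there are normalized
$\psi_1\in\Lambda_+H^1$ for which $\sprod{\psi_1}{(D-\alpha V)\psi_1}$ is
arbitrarily negative. Take a fixed normalized $\psi_0\in\Lambda_+H^1$ and form
the Slater determinant of $\psi_1$ and $N-1$ translates of $\psi_0$. As the
translates move away from the origin and from each other, the overlaps and
the interactions tend to zero. Thus
\[ E_N(R)\leq\sprod{\psi_1}{(D-\alpha V)\psi_1}
 +(N-1)\sprod{\psi_0}{D\psi_0}+\alpha U, \]
and $E_N(R)=-\infty$.
\end{proof}

\section{Stability in the Furry and Mean-Field Pictures}\label{sec:furry}

Suppose that $\gamma:=\alpha\max Z_\kappa<1$. Let $D_V$ be the distinguished
self-adjoint realization of $D-\alpha V$, that is, the unique one whose domain
lies in $H^{1/2}$ \cite{Nenciu,ELS}. Its domain consists of all
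$\psi\in H^{1/2}$ with $(D-\alpha V)\psi\in L^2$, because $D-\alpha V$ is
symmetric on this set. Given a bounded self-adjoint operator $X$, we define
the electron space by
\[ \cH_{N,X}=\bigwedge^N\chi_{[0,\infty)}(D_V+X)\,L^2(\R^3;\C^4). \]
The Furry picture is the case $X=0$. The direct and exchange operators of
finitely many orbitals in $H^{1/2}$ are bounded by Kato's inequality, so the
Dirac-Fock and Dirac-Fock-Breit projections are included. The Hamiltonian is
still (\ref{H}). We consider its form on finite linear combinations of Slater
determinants of orbitals in the domain of $D_V$.

Morozov and M\"uller \cite[Theorem 1.1]{MM} proved that for $0\leq\gamma<1$
\begin{equation}\label{MM}
 \big|\va\cdot p-\gamma/|x|\big|\geq C_\gamma|p|,
\end{equation}
where, with $\Upsilon=\sqrt{1-\gamma^2}$,
\[ C_\gamma=\Big(1-\frac{\pi\Upsilon}2\cot\frac{\pi\Upsilon}2\Big)\eta_\gamma,
 \qquad
 \eta_\gamma=\frac{\sqrt{9+4\gamma^2}-4\gamma}{3\,(1-2\Upsilon\cot(\pi\Upsilon/2))} . \]
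At $\gamma=\sqrt3/2$ the last quotient is defined by continuity. One has
$C_0=1$, and $C_\gamma$ decreases with $\gamma$ (see the appendix). Our second
main result is

\begin{theorem}\label{thm:furry}
Suppose that $C_\gamma>6.16\,\alpha$. For $\alpha=1/137$ this holds if
$\max Z_\kappa\leq129$. Then there is a constant $C$, depending on $\alpha$,
$m$, $\|X\|$ and the nuclei, such that $H\geq-CN$ on $\cH_{N,X}$ for all $N$.
\end{theorem}

\noindent{\em Remarks.}
\begin{enumerate}
\item For extended nuclei with bounded potential $V$ the proof applies with
$C_\gamma$ replaced by $1$. There is then no condition on the charges, and it
suffices that $\alpha\leq0.16$.
\item The theorem holds for the Coulomb-Gaunt potential if $6.16$ is replaced
by $12.31$. This still covers $Z\leq118$.
\item We do not know whether the conclusion holds for point nuclei with
$130\leq Z<137$.
\end{enumerate}

The proof uses a bound on the unprojected interaction. For distinct points
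$x_1,\ldots,x_N$ let $\delta_\mu=\min_{\nu\neq\mu}|x_\mu-x_\nu|$.

\begin{lemma}\label{lem:star}
As matrices on $(\C^4)^{\otimes N}$,
\begin{equation}\label{starW}
 \sum_{\mu<\nu}W(x_\mu-x_\nu)\geq-\frac12\sum_\mu\frac1{\delta_\mu} .
\end{equation}
If $0\leq w_{\mu\nu}=w_{\nu\mu}\leq|x_\mu-x_\nu|^{-1}$, then also
\begin{equation}\label{starG}
 \sum_{\mu<\nu}w_{\mu\nu}(1-\va_\mu\cdot\va_\nu)\geq-\sum_\mu\frac1{\delta_\mu} .
\end{equation}
\end{lemma}

\begin{proof}
All the matrices preserve the chiralities $\tau_1,\ldots,\tau_N$, which we
therefore fix. Let $S_{\mu\nu}$ exchange the spins $\mu$ and $\nu$. In the
notation of (\ref{blocks}) its quadratic form is $|F|^2-|\ph|^2$. If
$\tau_\mu=\tau_\nu$, then $W(x_\mu-x_\nu)$ and $1-\va_\mu\cdot\va_\nu$ are
non-negative. If $\tau_\mu\neq\tau_\nu$, then
\[ W(x_\mu-x_\nu)\geq\frac{S_{\mu\nu}}{|x_\mu-x_\nu|},\qquad
 1-\va_\mu\cdot\va_\nu=2S_{\mu\nu} . \]
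We write the sum over pairs as half of a sum over $\mu$ and $\nu$. Both claims
then follow from
\begin{equation}\label{star}
 \sum_{\nu\neq\mu}w_\nu S_{\mu\nu}\geq-\max_\nu w_\nu\qquad(w_\nu\geq0).
\end{equation}
This is the star bound for the Heisenberg antiferromagnet
\cite{Anderson,AGM}, and we recall its proof. By the layer cake representation
we may assume that $k$ of the weights equal $1$ and the others vanish. Let $L$
be the total spin of these $k$ particles, with quantum number $\ell\leq k/2$.
Then the sum in (\ref{star}) equals
$k/2+\vs_\mu\cdot L\geq k/2-(\ell+1)\geq-1$.
\end{proof}

Lieb and Yau \cite[Theorem 5]{LY} showed that
$\sum|p_\mu|\geq0.129\,q^{-1/3}\sum\delta_\mu^{-1}$ for fermions with $q$ spin
states. For $q=4$ this gives
\begin{equation}\label{LY}
 \sum_\mu\frac1{\delta_\mu}\leq12.306\sum_\mu|p_\mu|
 \qquad\text{on }\bigwedge^NL^2(\R^3;\C^4).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:furry}]
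Put $A=D_V+X$. By (\ref{starW}) and (\ref{LY}), the interaction in $H$ is at
least $-6.16\,\alpha\sum|p_\mu|$. On the electron space $D_V\geq|A|-\|X\|$ in
the sense of forms. So it suffices to show that for every $\eps>0$
\begin{equation}\label{modulus}
 C_\gamma|p|\leq(1+\eps)|A|+C'_\eps .
\end{equation}

Take $\chi_0,\ldots,\chi_K$ from the proof of Lemma~\ref{lem:multi}. Let
$A_0=\va\cdot p$, and for $\kappa\geq1$ let $A_\kappa$ be the distinguished
realization of $\va\cdot p-\alpha Z_\kappa/|x-R_\kappa|$. The difference
$A_\kappa\chi_\kappa-\chi_\kappa A$ is bounded. By the description of the
domains given above, $\chi_\kappa$ maps the domain of $A$ into that of
$A_\kappa$, and
\[ \Big(\sum_\kappa\|A_\kappa\chi_\kappa\psi\|^2\Big)^{1/2}
 \leq\|A\psi\|+C\|\psi\|\leq(1+\eps)\big\|(|A|+C''_\eps)\psi\big\| . \]
The map $\psi\mapsto(\chi_\kappa\psi)_\kappa$ is an isometry. The Heinz
inequality \cite{Kato} therefore allows us to take square roots of the
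operators on both sides:
\[ \sum_\kappa\sprod{\chi_\kappa\psi}{|A_\kappa|\chi_\kappa\psi}
 \leq(1+\eps)\sprod{\psi}{(|A|+C''_\eps)\psi} . \]
By (\ref{MM}) and the monotonicity of $C_\gamma$ we have
$|A_\kappa|\geq C_\gamma|p|$ for all $\kappa$. Now (\ref{modulus}) follows from
(\ref{IMS}) with $m=0$.
\end{proof}

\section{Instability of Bulk Matter with Fixed Nuclei}\label{sec:bulk}

We return to the free projection and consider a sequence of neutral systems.
All nuclei have the same charge $Z$, and $N=ZK\to\infty$. We assume that for
some constants $a,a'>0$
\begin{eqnarray*}
 i)&& |R_\kappa-R_\lambda|\geq a\quad(\kappa\neq\lambda),\qquad
      |R_\kappa|\leq a'N^{1/3},\\
 ii)&& K^{-1}\sum_\kappa\delta(x-N^{-1/3}R_\kappa)\to\rho_0(x)\quad\text{weakly.}
\end{eqnarray*}
By i), $\rho_0$ is a bounded probability density with compact support. Its
potential $\Phi=\rho_0*|x|^{-1}$ is bounded and uniformly continuous. An
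example is the part of a lattice contained in a growing ball.

For a real scalar or vector function $f$ let
\[ \cD(f)=\frac12\iint\frac{f(x)\cdot f(y)}{|x-y|}\,dx\,dy, \]
and let $J_T$ denote the divergence free part of a vector field $J$. The
Fourier transform of the kernel $(\delta_{ij}+n_in_j)/(2r)$ in (\ref{W}) is
$4\pi k^{-2}(\delta_{ij}-k_ik_j/k^2)$. So the classical Coulomb-Breit energy of
a density $\rho$ and a current $J$ is $\cD(\rho)-\cD(J_T)$. We define
\begin{equation}\label{e}
 e(\rho_0)=\inf\Big\{\cD(\rho-\rho_0)-\cD(J_T)\ :\ \rho\in L^1\cap L^{6/5},\
 \int\rho=1,\ |J|\leq\rho\Big\}.
\end{equation}
Since $\cD(J_T)\leq\cD(J)\leq\cD(\rho)$, we have $e(\rho_0)\geq-\sup\Phi$.
Taking $\rho=\rho_0$ and $J=v\rho_0$, and averaging over unit vectors $v$, we
get $e(\rho_0)\leq-\frac23\cD(\rho_0)<0$. Our third main result is

\begin{theorem}\label{thm:bulk}
Let $\alpha>0$, $m\geq0$ and $\alpha Z\leq\gamma_c$, and assume i) and ii).
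Then
\[ -\alpha\sup\Phi\leq\liminf_{N\to\infty}\frac{E_N(R)}{N^{5/3}}
 \leq\limsup_{N\to\infty}\frac{E_N(R)}{N^{5/3}}\leq\alpha\,e(\rho_0)<0 . \]
If $\alpha Z/\gamma_c+40\alpha\leq1$, which for $\alpha=1/137$ holds for
$Z\leq87$, then
\[ \lim_{N\to\infty}\frac{E_N(R)}{N^{5/3}}=\alpha\,e(\rho_0). \]
\end{theorem}

\noindent{\em Remarks.}
\begin{enumerate}
\item The limit depends neither on the mass nor on the microscopic arrangement
of the nuclei. In the trial states below all electrons move with nearly the
speed of light, while their charge is compensated, in the main, by the nuclei.
\item Without the Breit potential the energy is non-negative for
$\alpha Z\leq2/\pi$ and $\alpha\leq1/94$ \cite{LY,LSS}. The exponent $5/3$ is
thus a purely magnetic effect.
\end{enumerate}

For the sharp lower bound we have to replace $W$ by a bounded potential. Let
$j$ be a smooth radial probability density supported in the unit ball, let
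$j_\eps(x)=\eps^{-3}j(x/\eps)$, and put $W_\eps=j_\eps*j_\eps*W$.

\begin{lemma}\label{lem:smooth}
For every $\eps>0$ there is a constant $C_\eps$ such that, for all $N\geq2$ and
all distinct points $x_1,\ldots,x_N$,
\[ \sum_{\mu<\nu}W(x_\mu-x_\nu)\geq\sum_{\mu<\nu}W_\eps(x_\mu-x_\nu)
 -\frac{13}4\sum_\mu\frac1{\delta_\mu}-C_\eps N^{3/2} . \]
\end{lemma}

\begin{proof}
We write $W=G+L$, where $G$ is the Coulomb-Gaunt potential and
\[ L(x)=\frac12(\va_1\cdot\nabla)(\va_2\cdot\nabla)|x|
 =\frac1{2\pi^2}\int\frac{(\va_1\cdot k)(\va_2\cdot k)}{|k|^4}\,e^{ik\cdot x}\,dk . \]
Let $G_\eps$ and $L_\eps$ be the corresponding convolutions. By Newton's
theorem $0\leq j_\eps*j_\eps*|x|^{-1}\leq|x|^{-1}$. Hence (\ref{starG}) gives
\begin{equation}\label{Gpart}
 \sum_{\mu<\nu}(G-G_\eps)(x_\mu-x_\nu)\geq-\sum_\mu\delta_\mu^{-1} .
\end{equation}

For $L$ we use Onsager's smearing argument \cite{Onsager}; see \cite{RSS} for
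another version with matrix-valued charges. Away from the origin $L$ is
biharmonic but not harmonic, so we smear with a signed measure. Let $\omega$ be
$5/2$ times the uniform probability measure on the unit ball minus $3/2$ times
that on the unit sphere. It has total mass $1$ and vanishing second moment.
The mean of a biharmonic function $f$ over the sphere $|x|=t$ is
$f(0)+t^2\Delta f(0)/6$, and therefore $\int f\,d\omega=f(0)$. The Coulomb
energy of $\omega$ is
\[ \cD(\omega)=\frac12\int_0^1\Big(\frac52t^3\Big)^2\frac{dt}{t^2}
 +\frac12\int_1^\infty\frac{dt}{t^2}=\frac98 . \]
Put $r_\mu=\min(\delta_\mu/2,N^{-1/2})$. The open balls $B(x_\mu,r_\mu)$ are
disjoint. So $L(x_\mu-x_\nu)$ does not change if both points are smeared over
their balls with the rescaled measure $\omega$ (by continuity also if the
balls touch). Write $\widetilde\omega(k)=\int e^{-ik\cdot x}d\omega(x)$ and
\[ Y(k)=\sum_\mu(\va_\mu\cdot k)\,e^{-ik\cdot x_\mu}\,\widetilde\omega(r_\mu k). \]
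Since $(\va_\mu\cdot k)^2=k^2$, we obtain
\begin{equation}\label{Lpart}
 \sum_{\mu<\nu}L(x_\mu-x_\nu)+\sum_\mu\frac9{8r_\mu}
 =\frac1{4\pi^2}\int\frac{Y(k)^*Y(k)}{|k|^4}\,dk .
\end{equation}
The integrand is a non-negative matrix. For a lower bound we may multiply it
by $\widetilde\jmath(\eps k)^2\leq1$. After that we replace
$\widetilde\omega(r_\mu k)$ by $1$. Because $|\widetilde\omega|\leq4$ and
$|\widetilde\omega(r_\mu k)-1|\leq4|k|N^{-1/2}$, this changes the integral by
at most $C_\eps N^{3/2}$ in norm. What remains is
$\sum_{\mu<\nu}L_\eps(x_\mu-x_\nu)$ plus non-negative diagonal terms. Finally
$9/(8r_\mu)\leq9/(4\delta_\mu)+\frac98N^{1/2}$. Adding (\ref{Gpart}) and
(\ref{Lpart}) proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bulk}]
By a dilation, $N^{1/3}H$ is unitarily equivalent to the Hamiltonian with mass
$N^{1/3}m$ and nuclei at $N^{-1/3}R_\kappa$. From now on $H$, $D$, $\Lambda_+$,
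$V$, $U$ and $R_\kappa$ refer to this rescaled system. We have to determine its
ground state energy up to $o(N^2)$.

{\em The nuclei.} Put $b=aN^{-1/3}/4$ and
$V_b(x)=Z\sum_\kappa\min(|x-R_\kappa|^{-1},b^{-1})$. Then
\begin{equation}\label{nuclei}
 N^{-1}V_b\to\Phi\quad\text{uniformly},\qquad N^{-2}U\to\cD(\rho_0).
\end{equation}
Indeed, by i) a ball of radius $t\geq b$ contains at most $CNt^3$ nuclei.
Cutting off the Coulomb potential at a fixed distance $t$ therefore changes
both sequences, and both limits, by $O(t^2)$. For fixed $t$ the convergence
follows from ii) and equicontinuity.

{\em Lower bounds.} Lemma~\ref{lem:multi} gives
$\alpha(V-V_b)\leq(\alpha Z/\gamma_c)D+CN^{1/3}$ on the range of $\Lambda_+$.
Together with (\ref{nuclei}) this implies that on $\cH_N$
\begin{equation}\label{lower}
 H\geq\Big(1-\frac{\alpha Z}{\gamma_c}\Big)\sum_\mu|p_\mu|
 +\alpha\Big[\sum_{\mu<\nu}W(x_\mu-x_\nu)-N\sum_\mu\Phi(x_\mu)
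 +N^2\cD(\rho_0)\Big]-o(N^2).
\end{equation}
By Theorem~\ref{thm:pos} the right side is at least
$-\alpha N^2\sup\Phi-o(N^2)$. This is the first lower bound.

Now suppose that $1-\alpha Z/\gamma_c\geq40\alpha$, and fix $\eps>0$. By
(\ref{LY}) the first term in (\ref{lower}) is at least
$\frac{13}4\alpha\sum\delta_\mu^{-1}$. Lemma~\ref{lem:smooth} thus allows us to
drop it and to replace $W$ by $W_\eps$. We estimate the resulting matrix at
fixed $x_1,\ldots,x_N$.

We use a theorem of Brand\~ao and Harrow \cite[Corollary 4]{BH}, for the
complete graph. It concerns the average over all pairs $\mu<\nu$ of Hermitian
two-body matrices of norm at most $1$ on $(\C^d)^{\otimes N}$. It states that
some product vector has an energy within $12\,(d^2\ln d/(N-1))^{1/3}$ of the
lowest eigenvalue. Since $W_\eps$ is bounded, there are unit spinors $u_\mu$
such that $\sum_{\mu<\nu}W_\eps(x_\mu-x_\nu)$ is bounded from below by its
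expectation in $u_1\otimes\cdots\otimes u_N$ minus $C_\eps N^{5/3}$. Put
\[ \rho(x)=\frac1N\sum_\mu j_\eps(x-x_\mu),\qquad
 J(x)=\frac1N\sum_\mu\sprod{u_\mu}{\va u_\mu}\,j_\eps(x-x_\mu). \]
This pair is admissible in (\ref{e}). The expectation just mentioned equals
$N^2(\cD(\rho)-\cD(J_T))$, up to diagonal terms of order $N/\eps$. Moreover
$N^{-1}\sum\Phi(x_\mu)\leq\int\rho\Phi+\vartheta(\eps)$, where $\vartheta$ is
the modulus of continuity of $\Phi$. As
$\cD(\rho)-\int\rho\Phi+\cD(\rho_0)=\cD(\rho-\rho_0)$, we arrive at
\[ H\geq\alpha N^2\big(e(\rho_0)-\vartheta(\eps)\big)-o(N^2), \]
with errors that are uniform in the positions of the electrons. We let
$N\to\infty$ and then $\eps\to0$.

{\em Upper bound.} We adapt the trial states of \cite{GT}. In (\ref{e}) it
suffices to consider finite sums
\begin{equation}\label{sums}
 \rho=\sum_ic_i|g_i|^2,\qquad J=\sum_ic_iv_i|g_i|^2,
\end{equation}
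where $c_i>0$, $\sum c_i=1$, the $v_i$ are unit vectors, $\|g_i\|_2=1$, and
the Fourier transforms $\widehat g_i$ are supported in some ball $B(0,d)$. To
see this, note that the functional is continuous on $L^{6/5}$. Averaging
$\rho$ and $J$ over small cubes, keeping finitely many cubes and normalizing,
we obtain (\ref{sums}) with $|v_i|\leq1$ and $g_i$ the normalized
characteristic functions of the cubes. Each $v_i$ is the midpoint of two unit
vectors, so each term can be split in two. Finally we approximate the $g_i$ in
$L^2\cap L^{12/5}$.

Assign an index $i=i(\mu)$ to every electron, in such a way that the fraction
of electrons with index $i$ tends to $c_i$. Choose distinct points
$k_\mu\in3d\,\Z^3$ with $|k_\mu-N^{1/2}v_{i}|\leq CN^{1/3}$, and unit spinors
$u_i$ with $(\va\cdot v_i)u_i=u_i$. Then $\sprod{u_i}{\va u_i}=v_i$. Define
\[ \widehat\psi_\mu(p)=\widehat g_i(p-k_\mu)\,
 \frac{\Lambda_+(p)u_i}{|\Lambda_+(p)u_i|},\qquad
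 \psi=\psi_1\wedge\ldots\wedge\psi_N . \]
The $\widehat\psi_\mu$ have disjoint supports, so the orbitals are orthonormal
and $\psi\in\cH_N$. The kinetic energy is $O(N^{3/2})$.

On the support of $\widehat\psi_\mu$ we have
$\Lambda_+(p)=\frac12(1+\va\cdot v_i)+O(N^{-1/6})$, since the mass is
$O(N^{1/3})$. Hence $e^{-ik_\mu\cdot x}\psi_\mu-g_iu_i$ is $O(N^{-1/6})$ in
$L^2\cap L^\infty$, uniformly in $\mu$. The density $\rho_\psi$ and the current
$J_\psi$ of $\psi$ therefore satisfy $\rho_\psi/N\to\rho$ and $J_\psi/N\to J$ in
$L^1\cap L^{6/5}$. The interaction energy is
\[ \sum_{\mu<\nu}\sprod{\psi}{W(x_\mu-x_\nu)\psi}=\cD(\rho_\psi)-\cD(J_{\psi,T})
 -\frac12\sum_{\mu,\nu}\sprod{\psi_\mu\otimes\psi_\nu}{W\,\psi_\nu\otimes\psi_\mu} . \]
The Fourier transforms of $\psi_\mu^*\psi_\nu$ and $\psi_\mu^*\va\psi_\nu$ are
uniformly bounded and supported in $B(k_\nu-k_\mu,2d)$. So the $(\mu,\nu)$ term
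of the last sum is $O((1+|k_\mu-k_\nu|)^{-2})$. The $k_\nu$ being distinct
lattice points, the whole sum is $O(N^{4/3})$. Using $V\geq V_b$ and
(\ref{nuclei}) we conclude that
\[ \sprod{\psi}{H\psi}\leq\alpha N^2\big(\cD(\rho-\rho_0)-\cD(J_T)\big)+o(N^2). \]
This proves the theorem.
\end{proof}

\section*{Appendix}

We first show that the constant $C_\gamma$ in (\ref{MM}) is decreasing. The
partial fraction expansion of the cotangent gives
\[ 1-\frac{\pi\Upsilon}2\cot\frac{\pi\Upsilon}2
 =2\sum_{k=1}^\infty\frac{\Upsilon^2}{4k^2-\Upsilon^2}, \]
which decreases with $\gamma$. Subtracting from this identity its value at
$\Upsilon=1/2$, and using
$(\sqrt{9+4\gamma^2}-4\gamma)(\sqrt{9+4\gamma^2}+4\gamma)=3(4\Upsilon^2-1)$, we
find
\[ \frac1{\eta_\gamma}=\frac2\pi\sum_{k=1}^\infty\frac{4k^2}{4k^2-1/4}\cdot
 \frac{\sqrt{9+4\gamma^2}+4\gamma}{4k^2-1+\gamma^2} . \]
Each term increases on $[0,1]$. In fact, in the last quotient the logarithmic
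derivative of the numerator is at least $4/(\sqrt{13}+4)>1/2$, and that of the
denominator is at most $2\gamma/(3+\gamma^2)\leq1/2$.

Now let $\alpha=1/137$. For $\gamma=129/137$ one has $\Upsilon=0.3367\ldots$,
and the two factors of $C_\gamma$ exceed $0.0950$ and $0.490$. So
$C_\gamma>0.046>6.16\,\alpha$, as claimed in Theorem~\ref{thm:furry}. For
$Z\leq118$ one has $\gamma<\sqrt3/2$ and
\[ C_\gamma\geq\frac{1-\pi/4}{\sqrt3\,(\pi-2)}>0.108>12.31\,\alpha, \]
which is the number in Remark 2 after that theorem.

Finally $\gamma_c=0.90603\ldots$, so that $\gamma_c/\alpha=124.1\ldots$ The
constant in (\ref{LY}) is $4^{1/3}/0.129<12.306$, and
$\frac{13}4\cdot12.306<40$. The condition in Theorem~\ref{thm:bulk} reads
$Z\leq97\gamma_c=87.8\ldots$

\end{document}
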